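\documentclass{amsproc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cc}{{\mathbb C}}
\newcommand{\pp}{{\mathbb P}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\bl}{{\boldsymbol l}}
\newcommand{\bw}{{\boldsymbol w}}
\newcommand{\bnu}{{\boldsymbol \nu}}
\newcommand{\bt}{{\mathbf t}}
\newcommand{\Mbar}{\overline{M}}
\newcommand{\lra}{\longrightarrow}
\DeclareMathOperator{\App}{App}
\DeclareMathOperator{\Bun}{Bun}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title[Loray--Saito duality by partial fractions]{The Loray--Saito duality for rank two logarithmic connections over the projective line, by partial fractions}
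\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 34M55; Secondary 14D20, 32G34}
\keywords{Garnier systems, logarithmic connection, parabolic bundle, apparent singularity, incidence variety}

\begin{abstract}
We give an elementary proof of a theorem of Loray and Saito on rank $2$ logarithmic connections over the projective line: apparent singularities and underlying parabolic bundles identify a compactified moduli space with the product of two dual projective spaces, and its boundary with the incidence variety. We expand the connection matrix in partial fractions. Regularity at infinity leaves one bilinear equation, from which we read off the isomorphism, its inverse and the boundary.
\end{abstract}

\maketitle

\section{Introduction}

In this paper, we give a short proof of the main theorem of Loray and Saito \cite{LS}. Let $t_1,\ldots,t_n$ be $n\ge3$ distinct points of $X=\pp^1_\cc$ and let $D$ be their sum. Choose complex numbers $\bnu=(\nu_i^\pm)$ subject to the Fuchs relation for bundles of degree $-1$, and a weight $w$ common to all the points:
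\begin{equation}\label{eq:data}
\sum_i(\nu_i^++\nu_i^-)=1,\qquad \frac1n<w<\frac1{n-2}.
\end{equation}
No genericity is assumed. We set
$$\rho:=\sum_i\nu_i^-.$$
Let $M$ be the moduli space of rank $2$ parabolic connections $(E,\nabla,\bl)$ with poles on $D$ and exponents $\bnu$ whose underlying parabolic bundle $(E,\bl)$ is stable. Allowing non zero $\lambda$-connections, up to homothety, gives a larger space $\Mbar$. Its boundary $M_H=\{\lambda=0\}$ consists of Higgs bundles. Definitions are recalled in Section \ref{sec:moduli}. In \cite{LS}, these three spaces are denoted by $M^{\bw}(\bt,\bnu)^0$, $\overline{M^{\bw}(\bt,\bnu)^0}$ and $M^{\bw}(\bt,\bnu)^0_H$.

\subsection{Apparent map}
Stability forces $E\simeq\cO_X\oplus L$ with $L=\cO_X(-1)$. Applying $\nabla$ to a generator of $\cO_X$ and projecting to $L$, we obtain a vector
$$\varphi_\nabla\in H:=H^0(X,L\otimes\Omega^1_X(D)),$$
well defined up to a non zero factor. When $\varphi_\nabla\ne0$, its zeros are the apparent singular points, and we write $\App(E,\nabla,\bl)=[\varphi_\nabla]\in\pp H\simeq|\cO_X(n-3)|$. Here $\pp$ denotes the space of lines.

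\subsection{Parabolic fibration}
The map $\Bun$ forgets $\nabla$. Its target is the moduli space $P^{\bw}_{-1}(\bt)$ of stable parabolic bundles of degree $-1$, which is naturally isomorphic to the dual space $\pp H^*$ (see Proposition \ref{prop:bundles}). The incidence variety is the hypersurface
$$\Sigma=\{([\varphi],[b])\ ;\ b(\varphi)=0\}\subset\pp H\times\pp H^*.$$

\subsection{Results}
The following statement gathers Theorems 1.1, 1.2, 4.2 and 4.3 of \cite{LS}.

\begin{theorem}[Loray--Saito]\label{thm:main}
Assume $\rho\neq0$. Then $\App$ is defined everywhere on $\Mbar$, and
$$\App\times\Bun:\Mbar\lra\pp H\times\pp H^*$$
is an isomorphism. In particular, $\Mbar$ is a smooth projective variety. This isomorphism restricts to isomorphisms
$$M_H\simeq\Sigma\qquad\text{and}\qquad M\simeq(\pp H\times\pp H^*)\setminus\Sigma.$$
\end{theorem}

The idea of our proof is to normalize neither the poles nor the parabolic directions, and to place the twist of $L$ at a point $\infty\notin D$. A $\lambda$-connection is then determined by its residues. The residue at $t_i$ depends on the slope $u_i$ of the parabolic direction and on one more number $c_i$, the residue of $\varphi_\nabla$. There is no pole at infinity exactly when
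\begin{equation}\label{eq:three}
\sum_ic_i=0,\qquad\sum_it_ic_i=0,\qquad\sum_iu_ic_i+\lambda\rho=0.
\end{equation}
The first two equations define $H\subset\cc^n$. Dually, the automorphisms of $E$ rescale $u$ and translate it by combinations of $(1,\ldots,1)$ and $(t_1,\ldots,t_n)$, so that $u$ defines a point of $\pp H^*$. The third equation gives the value of $\lambda$, and shows that it vanishes precisely along $\Sigma$.

Let us compare this with earlier arguments. The proof of \cite[Theorem 4.3]{LS} describes $(E,\bl)$ by a \v{C}ech cocycle and solves the gluing equations for the four entries of the connection one after the other. It uses $H^1(X,\Omega^1_X)\simeq\cc$, the vanishing of $H^1(X,L^{-1}\otimes\Omega^1_X)$, and Serre duality. A second route is indicated in \cite[Corollary 4.5 and Section 5.1]{LS}. It already uses explicit Fuchsian systems, but with three poles and three parabolic directions normalized. The formulae then cover only an affine chart of $P^{\bw}_{-1}(\bt)$, and are combined with an injectivity argument for Higgs fields and a birationality argument. Analogous results in genus one are due to Fassarella, Loray and Muniz \cite{FL,FLM}. The cocycle proof was carried to higher genus by Matsumoto \cite{Mat}, who also gives another proof of birationality, and to irregular connections by Komyo, Loray, Saito and Szab\'o \cite{KLSS}.

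In the proof below, one formula gives existence and uniqueness of the connection on every stable parabolic bundle. There are no cocycle equations to solve and no charts to compare. The formula is polynomial, so it also proves that the bijection is an isomorphism of schemes, with no prior construction of $\Mbar$. We quote only two textbook facts, stated in Section \ref{sec:facts}. Unlike the cocycle proof, our argument is particular to genus zero.

The ingredients have a history. The stability count in Proposition \ref{prop:bundles} is that of \cite[Proposition 3.7]{LS}, which we redo in full. The third equation of \eqref{eq:three} appears in cohomological form in \cite{LS,KLSS}. For unpunctured curves of genus at least $2$, Dinh \cite{Dinh}, following his work with Teschner, obtains its analogue by summing the residues of a diagonal entry. The coordinates $(u_i,c_i)$, and the action of triangular automorphisms on parabolic directions, are familiar from the Gaudin model and the Schlesinger system; see \cite{Skl}, \cite[Section 1]{EFR} and \cite[Appendix C]{FGT}. Our contribution is the observation that, on $\cO_X\oplus\cO_X(-\infty)$, these coordinates reduce the whole theorem to \eqref{eq:three}.

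Theorem \ref{thm:main} is proved in Sections \ref{sec:bundles}, \ref{sec:fixed} and \ref{sec:main}. As complements, we recover in the same way the degenerate case $\rho=0$ and, for every $n$, the formula for the symplectic form that is stated in \cite{LS} and computed there for $n=4,5$.

\section{Moduli space of connections}\label{sec:moduli}

\subsection{Definition of the moduli spaces}
A \emph{parabolic bundle} $(E,\bl)$ will be a vector bundle $E$ on $X$ of rank $2$ and degree $-1$, with a line $l_i\subset E_{|t_i}$ for each $i$. If a line subbundle $F\subset E$ contains exactly $k$ of these lines, we set
$$\Stab(F)=-1-2\deg F+(n-2k)w.$$
The parabolic bundle is \emph{stable} when $\Stab(F)>0$ for every $F$.

\begin{definition}
Let $\lambda\in\cc$. A \emph{$\lambda$-connection} on $(E,\bl)$ is a $\cc$-linear map of sheaves $\nabla:E\to E\otimes\Omega^1_X(D)$ such that
\begin{enumerate}
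\item $\nabla(he)=\lambda\,e\otimes dh+h\nabla e$ for all local functions $h$ and sections $e$,
\item $\res_{t_i}\nabla$ acts by $\lambda\nu_i^+$ on $l_i$ and by $\lambda\nu_i^-$ on $E_{|t_i}/l_i$.
\end{enumerate}
\end{definition}

The space $\Mbar$ classifies the tuples $(E,\nabla,\lambda,\bl)$ with $(E,\bl)$ stable and $(\lambda,\nabla)\neq(0,0)$. They are taken up to bundle isomorphisms and homotheties $(\lambda,\nabla)\mapsto(r\lambda,r\nabla)$, $r\in\cc^*$ (cf. \cite{Ari,LS}). The subspaces $M_H$ and $M$ are defined by $\lambda=0$ and $\lambda\ne0$. On $M$, a unique homothety gives $\lambda=1$.

A \emph{family} over an affine scheme $S=\Spec R$ of finite type over $\cc$ consists of the same data on $X\times S$. Now $\lambda\in R$, the map $\nabla$ is $R$-linear, $l_i$ is a line subbundle of $E_{|t_i\times S}$, and $r\in R^\times$. Stability and non vanishing are required over each closed point. The moduli functor is the Zariski sheaf associated with equivalence classes of families, and likewise for parabolic bundles alone. We will show that these functors are representable. The representing schemes are then also the coarse moduli spaces, so their existence need not be assumed.

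\subsection{Two standard facts}\label{sec:facts}
\begin{itemize}
\item[(A)] Every vector bundle on $X$ is a direct sum of line bundles $\cO_X(d)$ (Birkhoff--Grothendieck, \cite{Gro}).
\item[(B)] Let $\mathcal G$ be a vector bundle on $X\times S$, and $\mathcal G_x$ its restriction over a closed point $x\in S$. If $H^1(X,\mathcal G_x)=0$, then every section of $\mathcal G_x$ extends to $X\times U$ for some neighborhood $U$ of $x$ (base change, \cite[Theorem III.12.11]{Har}).
\end{itemize}
Fact (B) is needed only for families.

\section{The moduli space of stable parabolic bundles}\label{sec:bundles}

\subsection{Slopes and residues}
Choose a coordinate $z$ on $X$ for which all the $t_i$ are finite. Set $L=\cO_X(-\infty)$ and $E_0=\cO_X\oplus L$. The vectors $e_1=(1,0)$ and $e_2=(0,1)$ form a frame of $E_0$ over $\cc$, and $(e_1,z^{-1}e_2)$ is a frame near $\infty$. There is no non zero map $\cO_X\to L$, and the maps $L\to\cO_X$ are the polynomials of degree at most $1$. Hence, up to a scalar, the automorphisms of $E_0$ are
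\begin{equation}\label{eq:aut}
g=\begin{pmatrix}s&f(z)\\0&1\end{pmatrix},\qquad s\in\cc^*,\quad\deg f\le1.
\end{equation}
For $u\in\cc^n$, let $\bl(u)$ be the parabolic structure $l_i=\cc\,(u_ie_1+e_2)$. The automorphism $g$ sends $\bl(u)$ to $\bl(su+f(\bt))$, where $f(\bt)=(f(t_1),\ldots,f(t_n))$. These vectors $f(\bt)$ fill a plane $N\subset\cc^n$.

The space $H$ consists of the $1$-forms that have at most simple poles on $D$, no other pole, and a zero at $\infty$. Since $dz$ has a double pole at $\infty$ and $(z-t)^{-1}=z^{-1}+tz^{-2}+O(z^{-3})$, we have
$$H=\Big\{\sum_i\frac{c_i\,dz}{z-t_i}\ ;\ \sum_ic_i=\sum_it_ic_i=0\Big\}.$$
In other words, residues identify $H$ with the annihilator of $N$. Therefore
\begin{equation}\label{eq:dual}
\cc^n/N\stackrel{\sim}{\lra}H^*\ ;\ u\mapsto b_u,\qquad\text{where}\quad b_u(\varphi)=\sum_iu_i\res_{t_i}\varphi.
\end{equation}

\subsection{The projective chart}

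\begin{proposition}\label{prop:bundles}
The stable parabolic bundles are, up to isomorphism, the $(E_0,\bl(u))$ with $b_u\neq0$. Every family of them has this form locally on $S$, with $u\in R^n$ and $b_u$ nowhere zero. The map $(E_0,\bl(u))\mapsto[b_u]$ is an isomorphism $P^{\bw}_{-1}(\bt)\simeq\pp H^*$.
\end{proposition}

\begin{proof}
By \eqref{eq:data}, we have $(n-2)w<1<nw<3$. So $\Stab(F)$ is negative in the three cases
$$\deg F\ge1;\qquad\deg F=0\ \text{ and }\ k\ge1;\qquad\deg F=-1\ \text{ and }\ k=n,$$
and positive otherwise. By (A), the first case is absent exactly when $E\simeq E_0$. The only subbundle of degree $0$ is then $\cO_Xe_1$, so the second case is absent exactly when $\bl=\bl(u)$ for some $u$. As every map $L\to\cO_X$ vanishes somewhere, the subbundles of degree $-1$ are those generated by $f(z)e_1+e_2$ with $\deg f\le1$. So the third case is absent exactly when $u\notin N$, that is, $b_u\ne0$.

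For a family, apply (B) to $\mathcal G=\mathcal Hom(E_0,E)$. This is possible because $\mathcal G_x\simeq\cO_X^{\oplus2}\oplus\cO_X(1)\oplus\cO_X(-1)$ has no $H^1$. An isomorphism $E_0\to E_x$ thus extends to a homomorphism over a neighborhood of $x$. It is invertible over a smaller one, since $X$ is complete. The $l_i$ are everywhere transverse to $e_1$, so they have slopes $u_i\in R$.

Finally, \eqref{eq:aut} and \eqref{eq:dual} hold with coefficients in $R$. They show that $u$ and $u'$ give isomorphic families if and only if $b_{u'}=sb_u$ for a unit $s$. Locally on $S$, nowhere zero vectors of $H^*\otimes R$ up to units are the same as morphisms to $\pp H^*$.
\end{proof}

\begin{remark}
This is the identification used in \cite{LS}. There, one takes the class in $H^1(X,L^{-1}(-D))\simeq H^*$ that obstructs a splitting $L\to E$ through all the $l_i$. Local splittings are given by $e_2$ on $X\setminus D$ and by $u_ie_1+e_2$ near $t_i$. Their differences are the constants $u_i$. Up to the normalization of Serre duality, the class is thus $\varphi\mapsto\sum_i\res_{t_i}(u_i\varphi)$, which is $b_u$.
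\end{remark}

\section{The two Lagrangian fibrations}

\subsection{Connections on a fixed parabolic bundle}\label{sec:fixed}
In the frame $(e_1,e_2)$, we write $\nabla=\lambda d+A(z)dz$. Then $\varphi_\nabla=A_{21}dz$. We set $\kappa_i=\nu_i^+-\nu_i^-$.

\begin{proposition}\label{prop:key}
Let $u\in\cc^n$, $\lambda\in\cc$ and $\varphi\in H$. There is a $\lambda$-connection $\nabla$ on $(E_0,\bl(u))$ with $\varphi_\nabla=\varphi$ if, and only if,
\begin{equation}\label{eq:key}
b_u(\varphi)+\lambda\rho=0.
\end{equation}
It is then unique. With $c_i=\res_{t_i}\varphi$, it is given by
\begin{equation}\label{eq:formula}
\nabla=\lambda d+\sum_{i=1}^n
\begin{pmatrix}\lambda\nu_i^-+c_iu_i&u_i(\lambda\kappa_i-c_iu_i)\\ c_i&\lambda\nu_i^+-c_iu_i\end{pmatrix}\frac{dz}{z-t_i}.
\end{equation}
The same holds for families, with $u\in R^n$, $\lambda\in R$ and $\varphi\in H\otimes R$.
\end{proposition}

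\begin{proof}
Passing to the frame $(e_1,z^{-1}e_2)$, we see that $\lambda d+Adz$ has no pole at $\infty$ if and only if
\begin{equation}\label{eq:infty}
\begin{pmatrix}A_{11}&z^{-1}A_{12}\\ zA_{21}&A_{22}-\lambda z^{-1}\end{pmatrix}=O(z^{-2}).
\end{equation}
This forces $A=O(z^{-1})$, so $A$ must be the sum of its polar parts:
$$A=\sum_i\frac{A^{(i)}}{z-t_i}.$$
The condition at $t_i$ says that $A^{(i)}-\lambda\nu_i^-I$ has image in $l_i$ and trace $\lambda\kappa_i$. The condition $\varphi_\nabla=\varphi$ says that its lower left entry is $c_i$. Together, they are equivalent to
$$A^{(i)}-\lambda\nu_i^-I=\begin{pmatrix}u_i\\1\end{pmatrix}\begin{pmatrix}c_i&\ \lambda\kappa_i-c_iu_i\end{pmatrix}.$$
Thus \eqref{eq:formula} is the only candidate, and it remains to test \eqref{eq:infty} on it. The upper right entry is $O(z^{-2})$ automatically, and so is the lower left one because $\varphi\in H$. The diagonal entries are $O(z^{-1})$, and their coefficients of $z^{-1}$ are
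$$\lambda\rho+\sum_ic_iu_i\qquad\text{and}\qquad\lambda\Big(\sum_i\nu_i^+-1\Big)-\sum_ic_iu_i.$$
By the Fuchs relation, these are opposite to each other. So \eqref{eq:infty} is equivalent to \eqref{eq:key}.

The only divisions are by the constants $t_i-t_j$, in the partial fraction expansion. The argument is therefore valid over $R$.
\end{proof}

\subsection{Main Theorem}\label{sec:main}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We work locally on $S=\Spec R$; the case $R=\cc$ gives the statement on points. By Proposition \ref{prop:bundles}, we may assume that the parabolic bundle is $(E_0,\bl(u))$ with $b_u$ nowhere zero. Since $\rho\ne0$, equation \eqref{eq:key} reads
\begin{equation}\label{eq:lambda}
\lambda=-b_u(\varphi)/\rho.
\end{equation}
By Proposition \ref{prop:key}, the linear map $(\lambda,\nabla)\mapsto\varphi_\nabla$ is therefore a bijection onto $H\otimes R$. Applied over each closed point, this also shows that $(\lambda,\nabla)$ and $\varphi_\nabla$ vanish at the same points of $S$. Hence $\App$ is defined everywhere, and our families correspond to arbitrary pairs $(\varphi,u)$ with $\varphi$ and $b_u$ nowhere zero.

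Scalar automorphisms of $E_0$ act trivially on these pairs. The automorphism \eqref{eq:aut} multiplies $e_1$ by $s$ and induces the identity on $E_0/\cO_X$. Combined with the homothety of ratio $r$, it thus acts by
\begin{equation}\label{eq:action}
(\varphi,u)\longmapsto\big(rs^{-1}\varphi,\ su+f(\bt)\big).
\end{equation}
By \eqref{eq:dual}, the equivalence classes are the pairs $(\varphi,b_u)$ of nowhere zero vectors in $H\otimes R$ and $H^*\otimes R$, each taken up to a unit. This says that $\App\times\Bun$ identifies the moduli functor with the functor of points of $\pp H\times\pp H^*$.

By \eqref{eq:lambda}, the equation $\lambda=0$ of $M_H$ becomes the equation $b_u(\varphi)=0$ of $\Sigma$. Consequently, $M$ is identified with the complement of $\Sigma$.
\end{proof}

The inverse map is explicit. Given $([\varphi],[b])$, choose $u$ with $b_u=b$, and define $\lambda$ by \eqref{eq:lambda} and $\nabla$ by \eqref{eq:formula}.

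\subsection{The degenerate case}
For any $\rho$, we may take $\lambda=1$ in Proposition \ref{prop:key} and $r=1$ in \eqref{eq:action}. This gives
\begin{equation}\label{eq:M}
M=\big\{(\varphi,b)\in H\times(H^*\setminus\{0\})\ ;\ b(\varphi)=-\rho\big\}\big/\cc^*,
\end{equation}
where $s\in\cc^*$ acts by $(\varphi,b)\mapsto(s^{-1}\varphi,sb)$. We recover \cite[Proposition 4.6]{LS}.

\begin{proposition}
If $\rho=0$, then $\Bun:M\to\pp H^*$ is the cotangent bundle. Its zero section consists of the connections preserving $\cO_X\subset E$. Outside this section, $\App\times\Bun$ is the projection onto $\pp T^*(\pp H^*)=\Sigma$.
\end{proposition}

\begin{proof}
The cotangent space of $\pp H^*$ at $[b]$ is $\ker(b)\otimes\cc b$. The required isomorphism is induced on \eqref{eq:M} by $(\varphi,b)\mapsto\varphi\otimes b$. Moreover, $\varphi_\nabla=0$ means that $\nabla$ preserves $\cO_X$.
\end{proof}

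\section{Some computations}

This section is not needed for Theorem \ref{thm:main}. We assume $\rho\ne0$ and $\lambda=1$.

\subsection{The symplectic form}
Set $m=n-3$ and $P(z)=\prod_i(z-t_i)$. The forms $z^kdz/P$, for $0\le k\le m$, are a basis of $H$. Write $\varphi=a(z)dz/P$ with $a=\sum_ka_kz^k$, and let $b_k$ be the dual coordinates of $b=b_u$. Then
\begin{equation}\label{eq:ab}
c_i=\frac{a(t_i)}{P'(t_i)},\qquad b_k=\sum_i\frac{u_it_i^k}{P'(t_i)},\qquad\sum_ka_kb_k=\sum_ic_iu_i=-\rho.
\end{equation}
On a dense open subset of $M$, the polynomial $a$ has $m$ distinct roots $q_j$, none of them in $D$. As in \cite[Section 5.1]{LS}, the symplectic form is given there by $\omega=\sum_jdp_j\wedge dq_j$, where
\begin{equation}\label{eq:p}
p_j=A_{11}(q_j)-\sum_i\frac{\nu_i^-}{q_j-t_i}=\sum_i\frac{c_iu_i}{q_j-t_i}.
\end{equation}
This form does not depend on the coordinate $z$. Indeed, $A_{11}(q_j)dz$ is the covector by which $\nabla$ multiplies $e_1$ at $q_j$, and $\sum_jp_jdq_j$ differs from $\sum_jA_{11}(q_j)dq_j$ by a closed form.

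\begin{proposition}
On $M\simeq(\pp H\times\pp H^*)\setminus\Sigma$, we have
$$\omega=\rho\cdot d\left(\frac{a_0db_0+\cdots+a_mdb_m}{a_0b_0+\cdots+a_mb_m}\right),$$
and the fibers of $\App$ and $\Bun$ are Lagrangian.
\end{proposition}

Our sign for $\rho$ is that of \cite[Section 5]{LS}; the introduction of \cite{LS} uses the opposite one.

\begin{proof}
We use the classical computation of separation of variables \cite{Skl}. The logarithmic derivative of $c_i=a_m\prod_j(t_i-q_j)/P'(t_i)$ is
$$\frac{dc_i}{c_i}=\frac{da_m}{a_m}+\sum_j\frac{dq_j}{q_j-t_i}.$$
Multiplying by $c_iu_i$ and summing over $i$, we obtain from \eqref{eq:ab} and \eqref{eq:p}
$$\sum_kb_kda_k=\sum_iu_idc_i=-\rho\,\frac{da_m}{a_m}+\sum_jp_jdq_j.$$
Hence $\omega$ pulls back to $\sum_kdb_k\wedge da_k$ on the quadric $\sum_ka_kb_k=-\rho$ of \eqref{eq:M}. The $2$-form in the statement is unchanged when $a$ and $b$ are multiplied by invertible functions, and it has the same restriction to this quadric. This proves the formula.

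The fibers of $\App$ and $\Bun$ have dimension $m$. They lift to the quadric with $a$ constant and $b$ constant respectively, so $\omega$ vanishes on them.
\end{proof}

\subsection{Cases $n=4$ and $n=5$}
By \eqref{eq:p} and \eqref{eq:key}, we have, for every $n$,
$$p_j=\rho\,\frac{b\big(\varphi/(z-q_j)\big)}{b(\varphi)}.$$
For $n=4$ and $n=5$, this gives respectively
$$\frac{b_1}{b_0}=q_1+\frac{\rho}{p_1}\qquad\text{and}\qquad p_1=\rho\,\frac{b_1-q_2b_0}{b_2-(q_1+q_2)b_1+q_1q_2b_0},$$
in agreement with \cite[Sections 5.2 and 6]{LS}.

\end{document}
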